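\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremIntro}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lcf}{lcf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Col}{Col}
\newcommand{\Iz}{\mathrm{I0}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\setof}[2]{\{ #1 \mid #2 \}}

\title[Magidor forcing and the Weak Ultrafilter Axiom]
{An application of Magidor forcing to the Weak Ultrafilter Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that $\Iz$ does not imply Woodin's Weak Ultrafilter Axiom.
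In fact, the number of atoms which the club filter on $\lambda^+$ has in
$L(V_{\lambda+1})$ at an uncountable cofinality $\gamma$ can be made any
regular cardinal between $\gamma$ and the critical point.
\end{abstract}
\maketitle

\section{Introduction}
Woodin \cite{Woodin} (see also \cite[Theorem~7.2]{Dimonte}) obtained the
measurability of $\lambda^+$ in $L(V_{\lambda+1})$ from the following
analysis of the club filter.\footnote{We write $\Iz(\kappa,\lambda)$ if there
is an elementary embedding $j\colon L(V_{\lambda+1})\to L(V_{\lambda+1})$ with
critical point $\kappa<\lambda$ and $j(\lambda)=\lambda$, and $\Iz(\lambda)$ if
this holds for some $\kappa$. An atom is a stationary set which cannot be split
into two stationary sets.}
\begin{theorem*}[Woodin]
Assume $\Iz(\lambda)$. Then in $L(V_{\lambda+1})$:
\begin{itemize}
\item The club filter on $\lambda^+$ is $\lambda^+$-complete.
\item For each regular $\gamma<\lambda$, the set
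 $S_\gamma=\setof{\xi<\lambda^+}{\cf\xi=\gamma}$ has a partition into fewer
 than $\lambda$ atoms.
\end{itemize}
\end{theorem*}
Let $\eta_\gamma$ be the cardinality of such a partition. Under determinacy the
club filter on $\omega_1$ is an ultrafilter. The analogous statement here, that
$\eta_\gamma=1$ for all regular $\gamma<\lambda$, is Woodin's
\emph{Ultrafilter Axiom at $\lambda$}. Woodin observed that it is destroyed by
collapsing $\gamma^+$ to an uncountable regular $\gamma$. The reason is that the
$L(V_{\lambda+1})$ of the extension still knows the ground model cofinality of
each ordinal below $\lambda^+$.

A L\'evy collapse to $\gamma$ gives cofinality $\gamma$ to at most $\gamma^+$
former regular cardinals, so this method exhibits at most $\gamma^+$ atoms. The
\emph{Weak Ultrafilter Axiom at $\lambda$} says that there are never more:
$\eta_\gamma\leq\gamma^+$ for all regular $\gamma<\lambda$. By work of Woodin and
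Cramer, it is consistent with $\Iz(\lambda)$ relative to a suitable
rank-into-rank hypothesis. See \cite[Section~9]{Dimonte} for both axioms and for
this result. This leaves the question of whether the weak axiom follows from
$\Iz$. We show that it does not.
\begin{theoremIntro}\label{Lower}
Assume $\Iz(\kappa,\lambda)$, and let $\theta$ be a regular cardinal with
$\omega_2\leq\theta<\kappa$. There is a forcing notion in $V_\kappa$, preserving
all cardinals and adding no subsets of $\theta$, whose generic extensions $V[G]$
satisfy:
\begin{itemize}
\item $\Iz(\kappa,\lambda)$.
\item For each uncountable regular $\gamma<\theta$, the model
 $L(V[G]_{\lambda+1})$ contains $\theta$ pairwise disjoint subsets of
 $S_\gamma$, all of them stationary in $V[G]$. In particular
 $\eta_\gamma\geq\theta$.
\end{itemize}
\end{theoremIntro}
Taking $\theta=\omega_3$ makes the Weak Ultrafilter Axiom fail at cofinality
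$\omega_1$. This is so whether stationarity is computed in $L(V[G]_{\lambda+1})$
or in $V[G]$. Taking $\theta$ larger shows that the axiom is not rescued by
replacing $\gamma^+$ with $2^\gamma$, or even with the first measurable cardinal
above $\gamma$. On the other hand $\eta_\gamma<\kappa$ whenever $\gamma<\kappa$
(Claim~\ref{Upper}), so the range of $\theta$ in Theorem~\ref{Lower} cannot be
extended upwards. If cardinals above $\theta$ may be collapsed, then the value
can be fixed exactly.
\begin{theoremIntro}\label{Exact}
Assume $\Iz(\kappa,\lambda)$, and let $\theta$ be a regular cardinal with
$\omega_2\leq\theta<\kappa$. There is a forcing notion in $V_\kappa$ which adds no
bounded subsets of $\theta$, preserves the regularity of $\theta$ and
$\Iz(\kappa,\lambda)$, and forces $\eta_\gamma=\theta$ for every uncountable
regular $\gamma<\theta$.
\end{theoremIntro}
The forcing of Theorem~\ref{Lower} is Magidor's forcing \cite{Magidor}. Unlike
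the collapse, it adds $\omega$-sequences, and Woodin's argument for recovering
the ground model cofinalities does not apply to it. Nor should one expect to
recover them. They would split $S_\omega$ into two sets which are stationary in
the extension, and this is the kind of splitting ruled out by Cramer
\cite{Cramer}. We use instead an approximation to the ground model cofinality.
It is always in the $L(V_{\lambda+1})$ of the extension, and it is correct at
those points of the Magidor sequence which have uncountable cofinality.

We also carry out Woodin's collapse argument at all cofinalities at once. This
shows that there is no general way of obtaining the full Ultrafilter Axiom by
small forcing.
\begin{theoremIntro}\label{Global}
Assume $\Iz(\lambda)$. There is a generic extension $V[G]$ satisfying
$\Iz(\lambda)$ such that:
\begin{itemize}
\item In $V[G]$, $\eta_\gamma\geq\gamma^+$ for every uncountable regular
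 $\gamma<\lambda$.
\item In each extension of $V[G]$ by a forcing notion from $V[G]_\lambda$,
 $\eta_\gamma\geq\gamma^+$ for all large enough regular $\gamma<\lambda$.
\end{itemize}
\end{theoremIntro}
Our arguments say nothing about $\gamma=\omega$, and they make the weak axiom
fail only at boundedly many $\gamma<\lambda$. They do not decide whether the
Ultrafilter Axiom is consistent with $\Iz$.

Section~\ref{sec:club} collects the facts about atoms and small forcing which
are needed later. Theorems~\ref{Lower} and~\ref{Exact} are proved in
Section~\ref{sec:small}, and Theorem~\ref{Global} in Section~\ref{sec:global}.
The reader should be familiar with large cardinals and iterated forcing. The
properties of Magidor forcing which we use are listed in
Theorem~\ref{MagidorFacts}.

\section{Club filter things}\label{sec:club}
Suppose $j$ witnesses $\Iz(\kappa,\lambda)$. By Kunen's theorem \cite{Kunen},
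$\lambda$ is the supremum of $\kappa, j(\kappa), j(j(\kappa)),\dotsc$. Hence
$\lambda=|V_\lambda|$ has cofinality $\omega$, and $j$ moves every ordinal in
$[\kappa,\lambda)$. We also use two standard facts \cite{Woodin,Dimonte}. The
cardinal $\kappa$ is a limit of cardinals which are supercompact in $V_\kappa$,
and $\Iz(\kappa',\lambda)$ holds for unboundedly many $\kappa'<\lambda$.

For the rest of the paper we assume $\Iz(\lambda)$ in $V$, and fix in $V$ an
increasing sequence $\seq{\lambda_n}{n<\omega}$ cofinal in $\lambda$. The symbol
$V_\alpha$ always refers to the ground model. We set $N=L(V_{\lambda+1})$, and for
a generic extension $V'$ we set $N^{V'}=L(V'_{\lambda+1})$. Superscripts on
$S_\gamma$ and $\eta_\gamma$ are used in the same way. Since $N$ contains all
subsets of $\lambda$, it agrees with $V$ about $\lambda^+$ and about the
cofinalities of the ordinals below $\lambda^+$. A forcing notion is
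$\theta$-closed if its decreasing sequences of length less than $\theta$ have
lower bounds.
\begin{definition}
A set $S\subseteq\lambda^+$ is \emph{$N$-stationary} if $S\in N$ and $S$ meets
every club of $\lambda^+$ which belongs to $N$. It is an \emph{atom} of $N$ if, in
addition, for each $A\in N$ one of the sets $S\cap A$ and $S\setminus A$ is not
$N$-stationary.
\end{definition}
A member of $N$ which is stationary in $V$ is of course $N$-stationary. The
claims of this section are routine, and we prove them for the reader's
convenience. The first one also shows that $\eta_\gamma$ does not depend on the
partition used to define it.
\begin{claim}\label{Count}
A family of pairwise disjoint $N$-stationary subsets of $S_\gamma$ has at most
$\eta_\gamma$ members.
\end{claim}
\begin{proof}
Let $\seq{A_i}{i<\eta_\gamma}\in N$ be a partition of $S_\gamma$ into atoms. By
the completeness of the club filter in $N$, for each $T$ in the family there is
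$i$ such that $T\cap A_i$ is $N$-stationary. As $A_i$ is an atom, the same $i$
cannot serve two disjoint sets.
\end{proof}
\begin{claim}\label{Upper}
If $\Iz(\kappa,\lambda)$ holds and $\gamma<\kappa$ is regular, then
$\eta_\gamma<\kappa$.
\end{claim}
\begin{proof}
Let $j$ be a witness. The cardinal $\eta_\gamma<\lambda$ is definable in $N$ from
$\lambda$ and $\gamma$, so $j(\eta_\gamma)=\eta_\gamma$. There are no fixed points
of $j$ in $[\kappa,\lambda)$.
\end{proof}
\begin{claim}\label{Small}
Let $G$ be generic for a forcing notion $P\in V_\lambda$. Then
$N^{V[G]}\subseteq N[G]$, and $\Iz(\lambda)$ holds in $V[G]$. If
$\Iz(\kappa,\lambda)$ holds in $V$ and $P\in V_\kappa$, then $\Iz(\kappa,\lambda)$
holds in $V[G]$.
\end{claim}
\begin{proof}
Each member of $V[G]_\lambda$ has a name in $V_\lambda$. Thus a subset
$\dot x[G]$ of $V[G]_\lambda$ also has the name
\[
 \setof{\langle\tau,p\rangle\in V_\lambda}{p\Vdash\tau\in\dot x}\in V_{\lambda+1}.
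\]
It follows that $V[G]$ and $N[G]$ have the same sets of rank at most $\lambda$.
So $N^{V[G]}$ is an inner model of $N[G]$, definable there from $\lambda$.

Let $j$ witness $\Iz(\kappa,\lambda)$, where $P\in V_\kappa$. Since $j$ fixes $P$
and all of its members, $\tau[G]\mapsto j(\tau)[G]$ is an elementary embedding of
$N[G]$ into itself which extends $j$. Its restriction to $N^{V[G]}$ witnesses
$\Iz(\kappa,\lambda)$ in $V[G]$. Finally, for each $P\in V_\lambda$ there is such a
$\kappa$.
\end{proof}
When no $\omega$-sequences are added, the inclusion in the last claim is an
equality. This is the point of Woodin's collapse argument, and it gives the
following.
\begin{claim}\label{Closed}
Let $\gamma<\theta<\lambda$ be regular cardinals, and let $G$ be generic for a
$\theta$-closed forcing notion $P\in V_\lambda$. Then $\eta_\gamma^{V[G]}$ is the
cardinality of $\eta_\gamma^V$ in $V[G]$.
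\end{claim}
\begin{proof}
As $P$ adds no $\omega$-sequences, a set $x\subseteq V_\lambda$ from $V[G]$ belongs
to $V$ if and only if $x\cap V_{\lambda_n}\in V_\lambda$ for all $n<\omega$. The
sets $V_\lambda$ and $G$ are in $N^{V[G]}$, hence so is $V_{\lambda+1}$. Together
with Claim~\ref{Small} this gives $N^{V[G]}=N[G]$. No $\gamma$-sequences of
ordinals are added either, so $S_\gamma^{V[G]}=S_\gamma^V$. It remains to check
that an atom $S$ of $N$ is an atom of $N[G]$. Below, forcing is over $N$.

Suppose $p\in G$ forces that $\dot C\in N$ is a club of $\lambda^+$. For
$\xi<\lambda^+$ let $f(\xi)$ be the supremum of the values which extensions of $p$
force for $\min(\dot C\setminus(\xi+1))$. Then $f\in N$, and $f(\xi)<\lambda^+$
because $|P|<\lambda$. The nonzero limit ordinals closed under $f$ form a club in
$N$ which is contained in $\dot C[G]$. So $S$ meets $\dot C[G]$.

Now let $\dot A\in N$ be a name for a subset of $\lambda^+$. For $p\in P$ set
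\[
 A_p=\setof{\xi}{p\Vdash\xi\in\dot A},\qquad
 B_p=\setof{\xi}{p\Vdash\xi\notin\dot A}.
\]
Since $S$ is an atom and the club filter of $N$ is $\lambda^+$-complete, there is
a club $C\in N$ such that each of the sets $A_p$ and $B_p$ either contains
$S\cap C$ or is disjoint from it. Take $\xi\in S\cap C$, and $p\in G$ deciding
whether $\xi\in\dot A$. Then $S\cap C\subseteq A_p$ or $S\cap C\subseteq B_p$. So
$S\cap C$ is contained in $\dot A[G]$ or is disjoint from it.
\end{proof}

\section{The small cofinality case}\label{sec:small}
We begin with the approximation to the ground model cofinality. Until
Corollary~\ref{Tool}, $V'$ is a set generic extension of $V$ which satisfies
$\Iz(\lambda)$ and has the same $\lambda^+$ as $V$.
\begin{definition}
A set $x\subseteq V_\lambda$ from $V'$ is \emph{locally old} if
$x\cap V_{\lambda_n}\in V_\lambda$ for every $n<\omega$.

Let $\xi\in[\lambda,\lambda^+)$ be a limit ordinal. A \emph{presentation} of $\xi$
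is a pair $\langle R,A\rangle$ of locally old sets such that $R$ well-orders
$\lambda$ in order type $\xi$, and $A\subseteq\lambda$ is cofinal with respect to
$R$. The \emph{local cofinality} of $\xi$ is
\[
 \lcf(\xi)=\min\setof{\ot(A,R)}{\langle R,A\rangle\text{ is a presentation of }\xi}.
\]
\end{definition}
Every subset of $V_\lambda$ which lies in $V$ is locally old, and
$|\xi|^V=\lambda$. Therefore $\lcf(\xi)$ is defined, and
$\lcf(\xi)\leq\cf^V\xi$. The definition quantifies only over members of
$V'_{\lambda+1}$, and its parameters $V_\lambda$ and $\seq{\lambda_n}{n<\omega}$
are in $V'_{\lambda+1}$. Hence the function $\lcf$ belongs to $N^{V'}$.

A locally old set need not be in $V$, but it is determined by an
$\omega$-sequence of members of $V$. This leads to the next definition.
\begin{definition}
A $V$-regular cardinal $\rho<\lambda$ is \emph{protected} in $V'$ if each
$\omega$-sequence $s\in V'$ of members of $V$ belongs to a transitive model $W$ of
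ZFC such that $V\subseteq W\subseteq V'$ and $\rho$ is regular in $W$.
\end{definition}
The model $W$ is allowed to depend on both $s$ and $\rho$. This freedom is what
makes the notion usable for Magidor forcing.
\begin{lemma}\label{Correct}
Let $\xi\in[\lambda,\lambda^+)$ be a limit ordinal such that $\rho=\cf^V\xi$ is
protected in $V'$. Then $\lcf(\xi)=\rho$.
\end{lemma}
\begin{proof}
We have seen that $\lcf(\xi)\leq\rho$. Let $\langle R,A\rangle$ be a presentation
of $\xi$. Then
\[
 s=\seq{\langle R\cap V_{\lambda_n},A\cap V_{\lambda_n}\rangle}{n<\omega}
\]
is a sequence of members of $V$. Take a model $W\supseteq V$ with $s\in W$ in which
$\rho$ is regular. There is an increasing cofinal map from $\rho$ to $\xi$ in $V$,
so $\cf^W\xi=\rho$. Both $R$ and $A$ are in $W$, so $W$ has a cofinal subset of
$\xi$ of order type $\ot(A,R)$. Therefore $\ot(A,R)\geq\rho$.
\end{proof}
\begin{corollary}\label{Tool}
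Let $\gamma<\lambda$ be regular in $V'$. Let $Z\in V'$ be a set of $V$-regular
cardinals below $\lambda$ such that for each $\rho\in Z$:
\begin{enumerate}
\item $\rho$ is protected in $V'$.
\item $\cf^{V'}\rho=\gamma$.
\item $S_\rho^V$ is stationary in $V'$.
\end{enumerate}
Then there is in $N^{V'}$ a sequence $\seq{T_\rho}{\rho\in Z}$ of pairwise disjoint
subsets of $S_\gamma^{V'}$, each of which is stationary in $V'$. Consequently
$\eta_\gamma^{V'}\geq|Z|^{V'}$.
\end{corollary}
\begin{proof}
Set $T_\rho=\setof{\xi\in S_\gamma^{V'}\setminus\lambda}{\lcf(\xi)=\rho}$. These
sets are pairwise disjoint. Their sequence is in $N^{V'}$, since $Z$,
$S_\gamma^{V'}$ and $\lcf$ are. By (1), (2) and Lemma~\ref{Correct} we have
$T_\rho\supseteq S_\rho^V\setminus\lambda$, so $T_\rho$ is stationary in $V'$ by
(3). Now apply Claim~\ref{Count} in $V'$.
\end{proof}
We turn to Magidor forcing. The following summarizes its basic properties, see
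\cite{Magidor} or \cite[Section~5]{Gitik}. The forcing is understood to be
restricted to a condition whose measure one sets consist of inaccessibles above
$\theta$. The factorization in the second clause is the one below a condition in
the generic filter which determines $\alpha_\xi$.
\begin{theorem}[Magidor]\label{MagidorFacts}
Let $\theta$ be an uncountable regular cardinal, and let $\alpha>\theta$ carry a
Mitchell increasing sequence of normal measures of length $\theta$. There is a
forcing notion $\MM\in V_{\alpha+\omega}$, preserving all cardinals and adding no
subsets of $\theta$, such that for each generic $G\subseteq\MM$:
\begin{enumerate}
\item $G$ yields an increasing continuous sequence $\seq{\alpha_\xi}{\xi<\theta}$
 of $V$-inaccessible cardinals above $\theta$, which is cofinal in $\alpha$.
\item For each $\xi<\theta$ we have $V[G]=V[G_\xi\times G^\xi]$, where
 $G_\xi\times G^\xi$ is generic for a product $\MM_\xi\times\MM^\xi\in V$. In $V$,
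 the forcing $\MM_\xi$ is $\alpha_\xi^+$-c.c.\ and has size at most
 $2^{\alpha_\xi}$, while $\MM^\xi$ adds no subsets of $2^{\alpha_\xi}$.
\end{enumerate}
\end{theorem}
Note that every subset of $\alpha_\xi$ in $V[G]$ lies in $V[G_\xi]$. Indeed, it has
an $\MM_\xi$-name in $V[G^\xi]$ which is coded by a subset of
$\alpha_\xi\times\MM_\xi$, and all such subsets are in $V$. Note also that for limit
$\xi<\theta$,
\[
 \cf^{V[G]}\alpha_\xi=\cf^{V[G]}\xi=\cf^V\xi .
\]
\begin{claim}\label{Protected}
Suppose $\alpha<\lambda$ in Theorem~\ref{MagidorFacts}. If $\xi<\theta$ has
uncountable cofinality, then $\alpha_\xi$ is protected in $V[G]$.
\end{claim}
\begin{proof}
Let $s\in V[G]$ be an $\omega$-sequence of members of $V$. Set $W_0=V[G^\xi]$. This
model has the same subsets of $2^{\alpha_\xi}$ as $V$. Hence $\alpha_\xi$ is
inaccessible in $W_0$, and every antichain of $\MM_\xi$ in $W_0$ has size at most
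$\alpha_\xi$. Since $V[G]=W_0[G_\xi]$, there is a function $h\in W_0$ with domain
$\alpha_\xi$ such that $\ran s\subseteq\ran h$. In $V[G]$ choose
$t\colon\omega\to\alpha_\xi$ with $s=h\circ t$.

The cofinality of $\alpha_\xi$ in $V[G]$ is uncountable, so there is $\zeta<\xi$
with $\ran t\subseteq\alpha_\zeta$. Then $t$ is coded by a subset of
$\alpha_\zeta$, and therefore $t\in V[G_\zeta]$. We have
$|\MM_\zeta|\leq2^{\alpha_\zeta}<\alpha_\xi$. Thus $W_0$ has no new subsets of
$\MM_\zeta$, and $G_\zeta$ is generic over $W_0$. Let $W=W_0[G_\zeta]$. This is an
extension of $W_0$ by a forcing of size less than $\alpha_\xi$, so $\alpha_\xi$ is
regular in $W$. Finally $h,t\in W$, and hence $s\in W$.
\end{proof}
The first two theorems now follow.
\begin{proof}[Proof of Theorem~\ref{Lower}]
Choose $\alpha\in(\theta,\kappa)$ which is supercompact in $V_\kappa$. It carries a
Mitchell increasing sequence of normal measures of length $\theta$. Let
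$\MM\in V_\kappa$ be as in Theorem~\ref{MagidorFacts}, and let $G\subseteq\MM$ be
generic. By Claim~\ref{Small}, $\Iz(\kappa,\lambda)$ holds in $V[G]$.

Given an uncountable regular $\gamma<\theta$, set
\[
 Z=\setof{\alpha_\xi}{\xi<\theta,\ \cf\xi=\gamma}.
\]
Then $|Z|=\theta$. Each $\rho\in Z$ is $V$-regular, has cofinality $\gamma$ in
$V[G]$, and is protected by Claim~\ref{Protected}. The set $S_\rho^V$ remains
stationary in $V[G]$ because $|\MM|<\lambda$. So Corollary~\ref{Tool} applies to
$Z$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{Exact}]
Let $V[G]$ be the model just constructed. By Theorem~\ref{Lower} and
Claim~\ref{Upper}, applied in $V[G]$, we have
$\theta\leq\eta_\gamma^{V[G]}<\kappa$ for each uncountable regular
$\gamma<\theta$. As $\kappa$ is regular in $V[G]$, these cardinals have a common
bound $\mu<\kappa$. Let $H$ be generic over $V[G]$ for
$\Col(\theta,\mu)\in V[G]_\kappa$. This forcing is $\theta$-closed. Applying
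Claims~\ref{Small} and~\ref{Closed} with $V[G]$ as the ground model, we find that
$V[G][H]$ satisfies $\Iz(\kappa,\lambda)$, and that
\[
 \eta_\gamma^{V[G][H]}=\bigl|\eta_\gamma^{V[G]}\bigr|^{V[G][H]}=\theta
\]
for each uncountable regular $\gamma<\theta$.
\end{proof}

\section{The result for all cofinalities}\label{sec:global}
Here we obtain Theorem~\ref{Global}. The forcing is no longer small, and to
preserve $\Iz$ we rely on the following.
\begin{theorem}[Dimonte--Friedman \cite{DimonteFriedman}]\label{DF}
Let $j$ witness $\Iz(\lambda)$. Let
$\seq{P_\delta,\dot Q_\epsilon}{\delta\leq\lambda,\ \epsilon<\lambda}$ be a reverse
Easton iteration such that for each $\delta<\lambda$ we have
$j(P_\delta)=P_{j(\delta)}$, and $\dot Q_\delta$ is forced to be
$\delta$-directed closed and of size less than $\lambda$. Then some condition in
$P_\lambda$ forces $\Iz(\lambda)$.
\end{theorem}
For $\gamma<\lambda$ let $\gamma^*$ be the least $V$-inaccessible above $\gamma$.
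Define $\Gamma=\setof{\gamma_i}{i<\lambda}$ in $V$ as follows. Set
$\gamma_0=\omega_1$ and $\gamma_{i+1}=\gamma_i^*$. For limit $i$ let $\gamma_i$ be
the least regular cardinal which is at least $\sup_{k<i}\gamma_k$.

Let $P_\lambda$ be the reverse Easton iteration which forces with
$\Col(\gamma,{<}\gamma^*)$ at the stages $\gamma\in\Gamma$, and trivially at the
other stages. Its proper initial segments are uniformly definable in $V_\lambda$,
so Theorem~\ref{DF} applies. Fix a generic $G\subseteq P_\lambda$ such that
$\Iz(\lambda)$ holds in $V[G]$. In this section $G_\delta$ denotes the restriction
of $G$ to $P_\delta$.

The forcing $P_\lambda$ is $\omega_1$-closed. For $\gamma\in\Gamma$ we have
$|P_\gamma|<\gamma^*$ and $|P_{\gamma+1}|=\gamma^*$, and the rest of the iteration
is $\gamma^*$-closed in $V[G_{\gamma+1}]$. By the usual factorization argument,
$\lambda^+$ is preserved, the uncountable regular cardinals of $V[G]$ below
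$\lambda$ are the members of $\Gamma$, and $(\gamma^+)^{V[G]}=\gamma^*$ for
$\gamma\in\Gamma$. For $\gamma\in\Gamma$ set
\[
 Z_\gamma=\setof{\rho}{\rho\text{ is $V$-regular and }
   \max(\gamma,|P_\gamma|)<\rho<\gamma^*}.
\]
This set has order type $\gamma^*$.
\begin{claim}\label{Stationary}
If $\gamma\in\Gamma$ and $\rho\in Z_\gamma$, then $\cf^{V[G]}\rho=\gamma$ and
$S_\rho^V$ is stationary in $V[G]$.
\end{claim}
\begin{proof}
The cardinal $\rho$ is regular in $V[G_\gamma]$, and it is then collapsed to
$\gamma$ by a $\gamma$-closed forcing. So it has cofinality $\gamma$ in
$V_1=V[G_{\gamma+1}]$, and hence in $V[G]$. Fix an increasing cofinal map
$d\colon\gamma\to\rho$ in $V_1$.

Let $T\in V_1$ be the rest of the iteration, and fix a well-ordering of $T$ in
$V_1$. Suppose $p\in T$ forces that $\dot C$ is a club of $\lambda^+$. We will find
an extension of $p$ which forces $\dot C$ to meet $S_\rho^V$.

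Let $\chi$ be a large regular cardinal. Choose, in $V$, an increasing continuous
chain $\seq{M_\iota}{\iota\leq\rho}$ of elementary substructures of $H_\chi$, each
of size $\gamma^*$, such that:
\begin{itemize}
\item $P_{\gamma+1}\cup\gamma^*\cup\{P_{\gamma+1},\lambda\}\subseteq M_0$.
\item $M_0$ contains $P_{\gamma+1}$-names for $T$, its well-ordering, $p$,
 $\dot C$ and $d$.
\item $\seq{M_{\iota'}}{\iota'\leq\iota}\in M_{\iota+1}$ for each $\iota<\rho$.
\end{itemize}
Set $\xi_\iota=\sup(M_\iota\cap\lambda^+)$. These ordinals form an increasing
continuous sequence in $V$, so $\xi_\rho\in S_\rho^V$. Since
$P_{\gamma+1}\subseteq M_\iota$, the model $M_\iota[G_{\gamma+1}]$ is an elementary
substructure of $H_\chi^{V_1}$ with the same ordinals as $M_\iota$.

In $V_1$ define a decreasing sequence $\seq{p_i}{i\leq\gamma}$ in $T$, starting with
$p_0=p$. Let $p_{i+1}$ be the first extension of $p_i$ which decides
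$\min(\dot C\setminus\xi_{d(i)})$, and let $\beta_i$ be the value it decides. At a
limit $i$ let $p_i$ be the first lower bound of the earlier conditions. There is
one because $T$ is $\gamma^*$-closed.

For $i<\gamma$, the construction up to $p_{i+1}$ is definable from
$\seq{\xi_\iota}{\iota\leq d(i)}$ and members of $M_0[G_{\gamma+1}]$. Hence
$\beta_i\in M_{d(i)+1}[G_{\gamma+1}]$, and so
$\xi_{d(i)}\leq\beta_i<\xi_\rho$. It follows that $p_\gamma$ forces $\dot C$ to be
unbounded in $\xi_\rho$. Thus $p_\gamma\Vdash\xi_\rho\in\dot C$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{Global}]
No $\omega$-sequences are added by $P_\lambda$, so each $V$-regular cardinal below
$\lambda$ is protected in $V[G]$, with $V$ itself as the witnessing model. By
Claim~\ref{Stationary} and Corollary~\ref{Tool}, in $V[G]$ we have
$\eta_\gamma\geq|Z_\gamma|=\gamma^+$ for all $\gamma\in\Gamma$. This is the first
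clause.

For the second, let $H$ be generic over $V[G]$ for some $Q\in V[G]_\lambda$. By
Claim~\ref{Small}, $\Iz(\lambda)$ holds in $V[G][H]$. Choose $\nu\in\Gamma$ such
that $Q$ belongs to $V[G_{\nu+1}]$ and has size at most $\nu$ there.

Suppose $s=\dot s[H]$ is an $\omega$-sequence of members of $V$. In $V[G]$ consider
the partial function on $\omega\times Q$ which sends $\langle n,q\rangle$ to the
member of $V$ that $q$ forces to be $\dot s(n)$. This function is in
$V[G_{\nu+1}]$, by the closure of the rest of the iteration. Hence
$s\in V[G_{\nu+1}][H]$. Every $V$-regular cardinal above $\nu^*$ is regular in this
model, so all such cardinals below $\lambda$ are protected in $V[G][H]$.

Since $|Q|\leq\nu$, forcing with $Q$ preserves the cardinals and cofinalities above
$\nu$, as well as the stationary subsets of $\lambda^+$. So the regular cardinals of
$V[G][H]$ between $\nu$ and $\lambda$ are the members of $\Gamma$ above $\nu$, and
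for each such $\gamma$ the set $Z_\gamma$ satisfies the hypotheses of
Corollary~\ref{Tool} in $V[G][H]$. Therefore $\eta_\gamma\geq\gamma^+$ holds there.
\end{proof}

\end{document}
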